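\documentclass{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}

\title{A Short Proof That Ascending Chains of\\ Free Quasiconvex Subgroups Stabilize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kohav and Lazarovich that, in a hyperbolic group, ascending chains of free quasiconvex subgroups of constant rank stabilize.
\end{abstract}

\section{Introduction}\label{sec: intro}

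A group has property \emph{ACCF} if it contains no infinite strictly ascending chain of free subgroups of one fixed finite rank. Free groups have this property, by Takahasi \cite{Tak} and Higman \cite{Hig}; a proof with Stallings graphs appears in Kapovich--Myasnikov \cite{KM}. So do limit groups, by Shusterman \cite{Shu}, and fundamental groups of compact 3-manifolds, by work of Bering--Lazarovich \cite{BL} and Bering--Heikamp--Kohav--Lazarovich--Munro \cite{BHKLM}.

A hyperbolic group can fail ACCF: it may be a properly ascending HNN extension of a finitely generated free group $F$, and then the conjugates of $F$ by powers of the stable letter form such a chain. Kohav and Lazarovich showed that quasiconvexity rules this out.

\begin{theorem}[{\cite[Theorem 1.1]{KL}}]\label{thm: chains}
In a hyperbolic group, every ascending chain $H_1\le H_2\le\cdots$ of free quasiconvex subgroups of constant rank stabilizes.
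\end{theorem}

We deduce this from a compactness statement. A subgroup is \emph{locally quasiconvex} if all its finitely generated subgroups are quasiconvex. Free quasiconvex subgroups are examples.

\begin{theorem}\label{thm: limit}
Let $H_1,H_2,\dots$ be torsion-free, locally quasiconvex subgroups of a hyperbolic group $G$, each generated by at most $r$ elements. After passing to a subsequence, there is a subgroup $A\le\bigcap_n H_n$ such that each element of $G\setminus A$ lies in only finitely many $H_n$. If all the $H_n$ are free of rank $r$, then $A$ is a free factor of each of them.
\end{theorem}

The finiteness theorem of Kohav and Lazarovich is another immediate consequence.

\begin{corollary}[{cf.\ \cite[Theorem 1.4]{KL}}]\label{cor: finite}
Let $K$ be a subgroup of a hyperbolic group, and let $r\in\mathbb N$. Only finitely many free quasiconvex subgroups of rank $r$ contain $K$ and have no proper free factor containing $K$.
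\end{corollary}

The proof in \cite{KL} first represents the subgroups by graphs whose universal covers are quasi-isometrically embedded, with constants depending only on $G$ and the rank. It then builds maps between these graphs, bounds their sizes, and reduces to chains with no term inside a proper free factor of the next. The uniform estimate has relatives in Kapovich--Weidmann \cite{KW} and Weidmann--Weller \cite{WW}, and the latter is the basis for the extension of Theorem~\ref{thm: chains} to toral relatively hyperbolic groups in \cite{BHKLM}. The shortest proof of the estimate that we know is that of Lazarovich--Munro \cite[\S2]{LM}. It is an induction over the edges of the graph, using the Morse lemma, the local-to-global principle and a lower bound on translation lengths.

We neither use nor reprove the uniform estimate. We follow a single element of $G$, and inspect a loop representing it at a single place, where it is farthest from the identity. This removes the induction, the local-to-global principle, the maps between graphs and the reduction on free factors. Beyond textbook properties of quasiconvexity (Fact~\ref{fact: qc}), the only geometric input is Gromov's four-point inequality.

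Several ingredients are borrowed. Graphs of minimal size are used as in \cite{KL,LM}, and separating their short edges from their long ones is familiar from hyperbolic 3-manifolds \cite[\S5]{Sou}. The move in Lemma~\ref{lem: exchange} is that of Arzhantseva--Ol'shanskii \cite{AO}; see \cite{Arz} for their graph method in hyperbolic groups. Lemmas~\ref{lem: short} and~\ref{lem: turn} are qualitative counterparts of the cancellation bounds in \cite[\S5]{KL} and \cite[\S2]{LM}, where the idea of passing to powers also appears. Looking at a farthest point is the classical device of peak reduction.

\section{Outline}\label{sec: outline}

Theorem~\ref{thm: chains} can be seen as follows when $G$ is free. Consider the Stallings graphs of the $H_n$, with each arc regarded as one edge labelled by a word. Along a subsequence the underlying graph is fixed, and each label either stays constant or becomes arbitrarily long. The labels along a reduced loop do not cancel, so for large $n$ a given element of $\bigcup_n H_n$ is read on a loop that avoids the long edges. The union is therefore carried by the constant edges, and the chain stabilizes.

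For a hyperbolic group we replace Stallings graphs by labelled graphs of minimal size (\S\ref{sec: carriers}). In \S\ref{sec: long} we show that a given element again avoids the long edges. If it did not, its loop would travel far from the identity and return. Near the farthest point, two long edges would both head back towards the identity, side by side, and minimality forbids this. The results of the introduction follow in \S\ref{sec: chains}.

\section{Preliminaries}\label{sec: prelims}

\begin{notation}
Fix a hyperbolic group $G$ and a finite generating set. We write $|u|$ for word length, $d(u,v)=|u^{-1}v|$ for the word metric, and
\[
(u|v)=\tfrac12\bigl(|u|+|v|-d(u,v)\bigr)
\]
for the Gromov product. Hyperbolicity provides $\delta\ge0$ such that
\begin{equation}\label{eq: hyp}
(u|w)\ge\min\{(u|v),(v|w)\}-\delta\qquad\text{for all }u,v,w\in G.
\end{equation}
A \emph{prefix} of $u$ is a vertex $x$ on a geodesic from $1$ to $u$; it satisfies $(x|u)=|x|$. Directly from the definition of the product,
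\begin{gather}
(au|av)\ge(u|v)-|a|,\label{eq: translate}\\
d(z,u)\le|z|\quad\Longrightarrow\quad(z|u)\ge|u|/2.\label{eq: half}
\end{gather}
A subset of $G$ is \emph{$\kappa$-quasiconvex} if its $\kappa$-neighborhood contains every geodesic between two of its points, and \emph{quasiconvex} if this holds for some $\kappa$.
\end{notation}

\begin{fact}\label{fact: qc}
\leavevmode
\begin{enumerate}
\item Conjugates of quasiconvex subgroups are quasiconvex, and free quasiconvex subgroups are locally quasiconvex.
\item A subset at finite Hausdorff distance from a quasiconvex subset is quasiconvex.
\end{enumerate}
\end{fact}

Indeed, a subgroup of $G$ is quasiconvex exactly when it is finitely generated and undistorted \cite[III.$\Gamma$.3.6]{BH}, and finitely generated subgroups of free groups are undistorted. This gives the first item. The second holds because geodesic quadrilaterals are thin.

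\section{Minimal carriers}\label{sec: carriers}

Fix $r\in\mathbb N$. Edges of graphs are oriented, $o(e)$ is the initial vertex of $e$, and a bar denotes the reverse of an edge or path. When we count edges, or crossings of an edge, $e$ and $\bar e$ count as the same edge.

\begin{definition}
Let $\Gamma$ be a finite connected graph with a base vertex $*$ and fundamental group of rank at most $r$. Give each edge a label $\lambda(e)\in G$, with $\lambda(\bar e)=\lambda(e)^{-1}$, and label paths by multiplying. We call $(\Gamma,\lambda)$ a \emph{carrier} of the subgroup $H=\lambda(\pi_1(\Gamma,*))$. Its \emph{size} is the sum of $|\lambda(e)|$ over the edges. It is \emph{minimal} if no carrier of $H$ has smaller size.
\end{definition}

Subdividing an edge labelled $uv$, where $|uv|=|u|+|v|$, into two edges labelled $u$ and $v$ changes neither the subgroup, the rank nor the size. So it preserves minimality.

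\begin{lemma}\label{lem: edges}
A subgroup generated by at most $r$ elements has a minimal carrier with at most $3r$ edges.
\end{lemma}

\begin{proof}
A rose labelled by the generators is a carrier, so minimal carriers exist. Take one with the fewest edges, say with $E$ edges and $V$ vertices. Without increasing the size, we could delete a vertex $v\ne*$ of degree one together with its edge, or merge the two edges at a vertex $v\ne *$ of degree two, multiplying their labels. So there are no such vertices, and $2E\ge3(V-1)$. Since $E-(V-1)\le r$, we get $E\le3r$.
\end{proof}

\begin{lemma}\label{lem: exchange}
If a path $\gamma$ in a minimal carrier crosses an edge $e$ exactly once, then $|\lambda(\gamma)|\ge|\lambda(e)|$.
\end{lemma}

\begin{proof}
Reversing $e$ if necessary, write $\gamma=\alpha e\beta$. Delete $e$, and add an edge $e'$ with the same endpoints and label as $\gamma$. The substitutions $e\mapsto\bar\alpha e'\bar\beta$ and $e'\mapsto\gamma$ turn paths in either graph into paths in the other, preserving endpoints and labels. Hence the new graph is connected and carries the same subgroup. It has as many vertices and edges as the old one, so its rank is the same. Now compare sizes.
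\end{proof}

\section{Long edges}\label{sec: long}

\begin{setup}\label{setup}
The subgroups $H_1,H_2,\dots$ are torsion-free and locally quasiconvex, and have minimal carriers $(\Gamma,\lambda_n)$ on one based graph $\Gamma$. Abbreviate $\lambda_n(e)$ to $e_n$. Every edge $e$ is either \emph{constant}, meaning that $e_n$ does not depend on $n$, or \emph{long}, meaning that $|e_n|\to\infty$.

Let $\Delta\subseteq\Gamma$ consist of all the vertices and the constant edges. A path $p$ in $\Delta$ has a label $\lambda(p)$ independent of $n$. For a vertex $v$, let $P_v$ be the set of labels of paths in $\Delta$ starting at $v$, and let $A_v=\lambda(\pi_1(\Delta,v))$.
\end{setup}

These assumptions persist under passing to subsequences. This section is devoted to the following statement.

\begin{proposition}\label{prop: main}
In Setup~\ref{setup}, an element that lies in infinitely many $H_n$ lies in $A_*$.
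\end{proposition}

The group $A_v$ is finitely generated, and the $\lambda_1$-label of a path from $*$ to $v$ conjugates it into $H_1$. So it is torsion-free and quasiconvex. The set $P_v$ contains $A_v$ and is a finite union of cosets $A_vb$, one for each possible terminal vertex, so it lies in a bounded neighborhood of $A_v$. By Fact~\ref{fact: qc}, there is a $\kappa$ such that all the sets $P_v$ are $\kappa$-quasiconvex. Fix an integer $D>\kappa+4\delta$.

\begin{lemma}\label{lem: short}
Let $e$ be a long edge, $a\in P_{o(e)}$ and $z\in G$. If $d(z,a)\le|z|$, and $(z|e_n)\ge D$ for some $n$, then $|a|<2D$.
\end{lemma}

\begin{proof}
Suppose $|a|\ge2D$, and let $y$ be a prefix of $a$ of length $D$. The products $(y|a)$, $(a|z)$ and $(z|e_n)$ are all at least $D$, the second by \eqref{eq: half}. Applying \eqref{eq: hyp} twice gives $(y|e_n)\ge D-2\delta$, that is,
\[
d(y,e_n)\le|e_n|-D+4\delta<|e_n|-\kappa.
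\]
Since $1,a\in P_{o(e)}$, there is a path $q$ in $\Delta$ starting at $o(e)$ with $d(\lambda(q),y)\le\kappa$. The path $\bar qe$ crosses $e$ once, and its label has length $d(\lambda(q),e_n)<|e_n|$. This contradicts Lemma~\ref{lem: exchange}.
\end{proof}

\begin{lemma}\label{lem: turn}
Let $e,f$ be long edges, and let $p$ be a path in $\Delta$ from $o(e)$ to $o(f)$ with label $a$. If $(e_n|af_n)\to\infty$, then $e=f$ and $a=1$.
\end{lemma}

\begin{proof}
Suppose $e\ne f$. Fix an integer $t>3|a|+4\delta$, and then $n$ with $|e_n|,|f_n|>2t$ and $(e_n|af_n)\ge t$. Spell the labels as geodesic words, and subdivide to split off the first $t$ letters of $e$ and of $f$ as edges $e'$ and $f'$. These two segments do not overlap, even if $f=\bar e$. Their labels $x$ and $y$ are prefixes of $e_n$ and $f_n$ of length $t$.

We have $(x|e_n)=t$ and $(e_n|af_n)\ge t$, while $(af_n|ay)\ge t-|a|$ by \eqref{eq: translate}. Applying \eqref{eq: hyp} twice gives $(x|ay)\ge t-|a|-2\delta$, so
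\[
|x^{-1}ay|=|x|+|ay|-2(x|ay)\le3|a|+4\delta<t.
\]
But $x^{-1}ay$ labels the path $\overline{e'}pf'$, which crosses $e'$ once. This contradicts Lemma~\ref{lem: exchange}.

Thus $e=f$ and $a\in A_{o(e)}$. Fix $m\ge1$. By \eqref{eq: translate}, $(a^je_n|a^{j+1}e_n)\to\infty$ for each $0\le j<m$, so $(e_n|a^me_n)\to\infty$ by \eqref{eq: hyp}. For $z=a^me_n$, Lemma~\ref{lem: exchange} applied to the path $p^me$ gives $|z|\ge|e_n|=d(z,a^m)$. Taking $n$ large, we get $|a^m|<2D$ from Lemma~\ref{lem: short}. As $m$ was arbitrary, $a$ has finite order, and therefore $a=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: main}]
Suppose $h\notin A_*$ lies in infinitely many $H_n$, and discard the other indices. Let $\gamma_n$ be a loop at $*$ with $\lambda_n(\gamma_n)=h$ and with as few edges as possible. It crosses a long edge, since $h\notin A_*$. Cut $\gamma_n$ into pieces that are alternately paths in $\Delta$ (possibly trivial) and single long edges, beginning and ending with a path in $\Delta$. The labels of the initial subpaths made of whole pieces form a list running from $1$ to $h$. Call these elements \emph{corners}.

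Let $s$ be a corner of maximal word length, and put $z=s^{-1}$. These, and the objects chosen below, depend on $n$. By maximality and \eqref{eq: half},
\begin{equation}\label{eq: peak}
\text{if $su$ is a corner, then}\quad d(z,u)\le|z|\quad\text{and}\quad(z|u)\ge|u|/2.
\end{equation}

Some two corners differ by the label of a long edge, so $|s|\to\infty$. For large $n$, then, $s\notin\{1,h\}$, and $s$ occurs at the junction of a long edge $e$ and a piece $p$ in $\Delta$. Orient both away from the junction, and let $a=\lambda(p)\in P_{o(e)}$. Then $se_n$ and $sa$ are corners. By \eqref{eq: peak} we have $(z|e_n)\to\infty$ and $d(z,a)\le|z|$, so Lemma~\ref{lem: short} gives $|a|<2D$ for large $n$.

Consequently $|sa|\to\infty$, and for large $n$ also $sa\notin\{1,h\}$. So beyond $p$ the loop continues along a long edge $f$, which we orient away from $p$, and $saf_n$ is a corner. There are finitely many possibilities for $(e,f,a)$, so we may pass to a subsequence on which this triple is fixed. By \eqref{eq: hyp} and \eqref{eq: peak},
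\[
(e_n|af_n)\ge\min\{(e_n|z),(z|af_n)\}-\delta\ge\tfrac12\min\{|e_n|,|af_n|\}-\delta\longrightarrow\infty.
\]
Lemma~\ref{lem: turn} gives $e=f$ and $a=1$. Thus $\bar epe$, or its reverse, is a closed subpath of $\gamma_n$ with trivial label. Deleting it contradicts the choice of $\gamma_n$.
\end{proof}

\section{Ascending chains}\label{sec: chains}

\begin{proof}[Proof of Theorem~\ref{thm: limit}]
By Lemma~\ref{lem: edges}, the $H_n$ have minimal carriers with at most $3r$ edges. Along a subsequence, they have the same underlying based graph $\Gamma$. Balls in $G$ are finite, so along a further subsequence each edge is constant or long. This is Setup~\ref{setup}. The group $A=A_*$ is contained in every $H_n$, and Proposition~\ref{prop: main} gives the first assertion.

If $H_n$ is free of rank $r$, then the surjection $\lambda_n\colon\pi_1(\Gamma,*)\to H_n$ is an isomorphism, because its domain is free of rank at most $r$ and finitely generated free groups are Hopfian. As $\Delta$ is a subgraph, $\pi_1(\Delta,*)$ is a free factor of $\pi_1(\Gamma,*)$, and so $A$ is a free factor of $H_n$.
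\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: chains}]
Quasiconvex subgroups are finitely generated, so the common rank is finite, and Theorem~\ref{thm: limit} applies by Fact~\ref{fact: qc}. Each element of $\bigcup_iH_i$ lies in almost every term of the resulting subsequence, and hence in $A$. So $\bigcup_iH_i\le A\le H_n$ for some $n$, and the chain is constant from $H_n$ on.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: finite}]
Otherwise, apply Theorem~\ref{thm: limit} to a sequence of distinct such subgroups $H_n$. Along the subsequence, $A$ is a free factor of $H_n$ containing $K$. Hence all these $H_n$ equal $A$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arz}
G.~N. Arzhantseva.
\newblock A dichotomy for finitely generated subgroups of word hyperbolic groups.
\newblock {\em Contemporary Mathematics}, 394:1--10, 2006.

\bibitem{AO}
G.~N. Arzhantseva and A.~Yu. Ol'shanskii.
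\newblock The class of groups all of whose subgroups with lesser number of generators are free is generic.
\newblock {\em Mathematical Notes}, 59(4):350--355, 1996.

\bibitem{BHKLM}
E.~A. Bering~IV, J.~Heikamp, J.~Kohav, N.~Lazarovich, and Z.~Munro.
\newblock Ascending chains in 3-manifold and (relatively) hyperbolic groups.
\newblock arXiv:2603.27447, 2026.

\bibitem{BL}
E.~A. Bering~IV and N.~Lazarovich.
\newblock Ascending chains of free subgroups in closed hyperbolic and graph 3-manifold groups.
\newblock arXiv:2111.11777, 2021.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric Spaces of Non-Positive Curvature}.
\newblock Springer, 1999.

\bibitem{Hig}
G.~Higman.
\newblock A finitely related group with an isomorphic proper factor group.
\newblock {\em Journal of the London Mathematical Society}, 26:59--61, 1951.

\bibitem{KM}
I.~Kapovich and A.~Myasnikov.
\newblock Stallings foldings and the subgroup structure of free groups.
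\newblock arXiv:math/0202285, 2002.

\bibitem{KW}
I.~Kapovich and R.~Weidmann.
\newblock Freely indecomposable groups acting on hyperbolic spaces.
\newblock {\em International Journal of Algebra and Computation}, 14(2):115--171, 2004.

\bibitem{KL}
J.~Kohav and N.~Lazarovich.
\newblock Ascending chains of free quasiconvex subgroups.
\newblock arXiv:2405.13534, 2024.

\bibitem{LM}
N.~Lazarovich and Z.~Munro.
\newblock On intersections of locally quasiconvex subgroups.
\newblock arXiv:2608.15747, 2026.

\bibitem{Shu}
M.~Shusterman.
\newblock Ascending chains of finitely generated subgroups.
\newblock {\em Journal of Algebra}, 471:240--250, 2017.

\bibitem{Sou}
J.~Souto.
\newblock Geometry, Heegaard splittings and rank of the fundamental group of hyperbolic 3-manifolds.
\newblock arXiv:0904.0237, 2009.

\bibitem{Tak}
M.~Takahasi.
\newblock Note on chain conditions in free groups.
\newblock {\em Osaka Mathematical Journal}, 3(2):221--225, 1951.

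\bibitem{WW}
R.~Weidmann and T.~Weller.
\newblock Foldings in relatively hyperbolic groups.
\newblock arXiv:2403.17686, 2024.

\end{thebibliography}
\end{document}
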